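\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\Op}{O_\prec}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Fluctuations of the critical one-dimensional multi-particle DLA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the second order behavior of one-dimensional multi-particle Diffusion Limited Aggregation (MDLA) at critical density. For Poisson initial data, Elboim, Nam and Sly proved that the size $X_t$ of the aggregate, divided by $t^{2/3}$, has a random limit. We construct a curve $\Xi_t$ from the initial configuration alone and prove that $X_t=\Xi_t+O(t^{1/2+\eps})$ almost surely. The exponent $1/2$ is optimal: given the initial configuration, $t^{-1/2}(X_t-\Xi_t)$ is asymptotically Gaussian, with explicit mean and covariance. This central limit theorem holds for all i.i.d.\ initial data with mean one, variance less than $3$ and finite moments. We also obtain both laws of the iterated logarithm for the Poisson model.
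\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Multi-particle Diffusion Limited Aggregation (MDLA) describes a cluster fed by a cloud of random walks. In one dimension the two sides of the cluster evolve independently, and we study the right side. At time $0$ the front is at $X_0=0$, and there are $\eta_y$ particles at each site $y\ge1$. The particles perform independent simple random walks of rate one. When a particle at $X_{t-}+1$ attempts to jump to the left, the front advances by one and all particles at that site are absorbed. We write $T_x$ for the time at which the front reaches $x$.

For Poisson initial data, $X_t$ is of order $\sqrt t$ at densities below one \cite{KS} and of order $t$ at densities above one \cite{Sly}. At density one, Elboim, Nam and Sly \cite{ENS} proved that $t^{-2/3}X_{st}$ converges in distribution to $\int_0^s Z_u\,du$, where $dZ=2Z^{5/2}dB$ and $Z_0=\infty$. Their theorem gives no rate, and it does not say where the randomness of the limit comes from. We identify this randomness and determine the next term of the expansion.

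Throughout, the $\eta_y$ are i.i.d.\ with mean $1$, variance $\sigma^2\ge0$ and all moments finite. The model of \cite{ENS} has $\sigma=1$. Let $F(x)=\sum_{1\le y\le x}(\eta_y-1)$, interpolated linearly. Let $R$ be the continuous solution, positive on $(0,\infty)$, of the first equation below, and set
\begin{equation}\label{eq:R}
R(x)=\int_0^x\frac{dy}{R(y)}-F(x),\qquad \Theta(x)=2\int_0^xR(y)\,dy,\qquad \Xi=\Theta^{-1}.
\end{equation}
These depend only on $\eta$. Their continuum versions are
\[
\cR(x)=\int_0^x\frac{dy}{\cR(y)}+\sigma B(x),\qquad \vartheta(x)=2\int_0^x\cR(y)\,dy,\qquad \cX=\vartheta^{-1}.
\]
Here $\cR/\sigma$ is a Bessel process of dimension $1+2/\sigma^2$, and $\cR(x)=\sqrt{2x}$ if $\sigma=0$. Put
\[
\Phi_x(y)=\int_y^x\exp\Big(-\int_y^z\cR^{-2}\Big)dz .
\]
With Brownian motions $B',B''$ independent of each other and of $\cR$, define
\begin{equation}\label{eq:V}
\mathcal V(x)=\int_0^x\frac{\Phi_x}{\sqrt{\cR}}\,dB'+\int_0^x\Big(1-\frac{\Phi_x}{\cR^2}\Big)\sqrt{\vartheta}\,dB''+\frac{1-\sigma^2}{\sqrt\pi}\int_0^x\frac{\Phi_x\sqrt\vartheta}{\cR^3}\,dy .
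\end{equation}
Given $\cR$, this is a Gaussian process. It is centered in the Poisson case.

\begin{theorem}\label{thm:clt}
Let $\sigma^2<3$. The integrals in \eqref{eq:V} converge almost surely, and
\[
\Big\{\Big(\frac{\Xi_{st}}{t^{2/3}},\ \frac{X_{st}-\Xi_{st}}{\sqrt t}\Big)\Big\}_{s>0}\overset{d}{\longrightarrow}\Big\{\Big(\cX_s,\ -\frac{\mathcal V(\cX_s)}{\cR(\cX_s)}\Big)\Big\}_{s>0},\qquad t\to\infty,
\]
in finite dimensional distributions. Moreover, the conditional laws of the left side given $\eta$ converge in distribution to the conditional laws of the right side given $\cR$.
\end{theorem}

In particular, no function of the initial configuration predicts $X_t$ to within $o(\sqrt t)$. So the exponent in part (2) of the next theorem is optimal.

\begin{theorem}\label{thm:as}
Let $\eps>0$.
\begin{enumerate}
\item For every $\sigma$, almost surely $T_x=\Theta(x)+O(x^{11/8+\eps})$.
\item If $\sigma^2<2$, then almost surely $X_t=\Xi_t+O(t^{1/2+\eps})$.
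\item If $\sigma^2\ge3$, then $\PP(|X_t-\Xi_t|\le t^{\chi+\eps})\to1$, where $\chi=\frac12+\frac{\sigma^2-3}{12(\sigma^2-1)}$.
\end{enumerate}
Under a suitable coupling of $\eta$ and $\cR$, the same holds with $\vartheta,\cX$ in place of $\Theta,\Xi$.
\end{theorem}

By It\^o's formula, $Z_s=1/(2\cR(\cX_s))$ solves $dZ=4(\sigma^2-1)Z^4ds+2\sigma Z^{5/2}dB$ away from the zeros of $\cR$. Thus the first order content of Theorem~\ref{thm:as} is the theorem of \cite{ENS}, together with the limit predicted in their Conjecture~1(3). Our proof does not use their theorem.

\begin{cor}\label{cor}
\begin{enumerate}
\item With exactly one particle at each site,
\[
t^{-1/2}\big(X_t-(9t^2/32)^{1/3}\big)\overset{d}{\longrightarrow}\mathcal N\Big(-\frac4{15\sqrt\pi},\ \frac{11}{60}\Big).
\]
\item Let the $\eta_y$ be Poisson, and let $a_1=-2.338\ldots$ be the largest zero of the Airy function. Then almost surely
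\[
\limsup_{t\to\infty}\frac{X_t}{t^{2/3}(\log\log t)^{1/3}}=\frac3{2|a_1|},\qquad
\liminf_{t\to\infty}\frac{X_t(\log\log t)^{1/3}}{t^{2/3}}=\frac{3^{1/3}}2 .
\]
\end{enumerate}
\end{cor}

\subsection{Related models}
Dembo and Tsai \cite{DT} found the critical scaling limit of a frictionless model, in which every absorbed particle advances the front. We borrow from them the balance of mass against a boundary layer, the relation between that layer and the speed, and the use of deterministic barriers. Blore, Flynn and Hambly studied an off-lattice version of that model \cite{BFH1}. They proved Gaussian fluctuations of order $t^{1/4}$ for it, and for off-lattice MDLA, at subcritical densities \cite{BFH2}. We know of no earlier second order result at the critical density.

The role of the particles that are absorbed without advancing the front was explained heuristically by Sidoravicius and R\'ath \cite{SR}, and their rate appears in \cite[Section 3]{ENS}. The formula for the speed as a survival probability is due to Sly \cite{Sly}. Its analysis by an exponential martingale follows \cite{ENS}.

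\subsection{Further directions and open problems}
For $\sigma^2\ge3$ we prove only an upper bound. We expect that $\chi$ is the true exponent, so that the fluctuations change their nature at $\sigma^2=3$. The reason is Lemma~\ref{lem:bessel}: for $\sigma^2>3$, the noise produced near the zeros of $\cR$ should dominate. We have not tried to weaken the moment assumption.

\section{The deficit and proof outline}

\subsection{Ghosts and the deficit}
Let particle $i$ start at $z_i$, and let its walk $\xi_i$ run forever. It is \emph{alive} until $\tau_i=\inf\{t:\xi_i(t)\le X_t\}$, and a \emph{ghost} from then on. We add one particle at each site $y\le0$. These are ghosts from time $0$ and do not affect the front. Accordingly, $\eta_y=1$ and $F(y)=0$ for $y\le0$.

At time $T_x$ there are $1+\ell_x$ absorptions, and we say that $\ell_x$ particles are \emph{lost}. Put $L_x=\ell_1+\dots+\ell_x$ and $L(t)=L_{X_t}$. Let $\eta_t(y)$ count all particles at $y$ at time $t$, and define
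\[
H_t(x)=\#\{i:z_i\ge1,\ \xi_i(t)\le x\}-\#\{i:z_i\le0,\ \xi_i(t)>x\}-x .
\]
This function depends only on the free walks, and $H_0=F$. The \emph{deficit} $D(t)$ is the number of ghosts to the right of $X_t$, and $D_x=D(T_x)$. Every particle at or behind the front is a ghost, so
\begin{equation}\label{eq:mass}
D(t)=L(t)-H_t(X_t).
\end{equation}

\subsection{The speed}
Except where stated otherwise, we condition on $\eta$. Let $\cG_t$ record the labels, times and positions of the absorptions up to time $t$. A given history is an intersection of events that each concern one walk. Hence the walks are independent given $\cG_t$, and each living one is conditioned only to stay to the right of $X$ on $[0,t]$. Put
\[
h_i(t)=\PP(\tau_i>t,\ \xi_i(t)=X_t+1\mid\cG_t),\qquad S=\frac12\sum_ih_i,\qquad \Lambda=\frac12\sum_{i\ne j}h_ih_j=2S^2-\frac12\sum_ih_i^2 .
\]
Then $X_t-\int_0^tS$ and $L(t)-\int_0^t\Lambda$ are martingales in this filtration. We call $S$ the \emph{speed}, and write $A_x=\int_0^{T_x}\Lambda$ and $N_x=L_x-A_x$.

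Let $W$ be an independent rate one walk from $0$, with transition function $p_s$. For $s\le t$ set
\[
Y_t(s)=X_t-X_{t-s},\qquad \beta_t(s)=\PP(W_r\le Y_t(r)\text{ for all }r\le s\mid X).
\]
So $\beta_t(s)$ is the probability that a walk run backwards from $X_t+1$ avoids the front for time $s$.

\subsection{Proof outline}
A front of constant speed $v$ has deficit close to $1/(2v)$ and loses about $2v$ particles per site. So we expect $dT=2D\,dx$ and $dL=dx/D$. With $H\approx F$ in \eqref{eq:mass}, this gives \eqref{eq:R}.

In Section~\ref{sec:bar} we compare the front with linear barriers, and show that its average speed over a window controls it on all shorter scales. Section~\ref{sec:apriori} deduces that $L$ and $D$ are H\"older continuous. Section~\ref{sec:reg} proves $S\approx1/(2D)$ with relative error $D^{-1/3}$. Section~\ref{sec:first} proves the first order approximation.

In Section~\ref{sec:second} we linearize around $R$. At distance $n$, three effects change $T_n$ by order $n^{5/4}$: the martingale $N$, the displacements of the particles before absorption, and the convexity of $D\mapsto1/D$. They give the three terms of \eqref{eq:V}. Section~\ref{sec:limit} passes to the limit.

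\subsection{Estimates on fundamental quantities}
By Rosenthal's inequality and the Borel--Cantelli lemma, almost every $\eta$ satisfies
\begin{equation}\label{eq:A}
|F(y)-F(x)|\le C_\eps y^\eps\sqrt{y-x}\qquad\text{for all }\eps>0\text{ and integers }0\le x<y.
\end{equation}
Sections \ref{sec:bar}--\ref{sec:first} use only this property.

Let $n$ be large. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-k})$ for every $k$. We write $f\prec g$, or $f=\Op(g)$, if for every $\eps>0$, w.o.p.\ $|f|\le n^\eps g$ simultaneously for all values of the parameters. Times are at most $n^2$, and sites are at most $n^3$ in absolute value. Particles starting outside $[-n^4,n^4]$ w.o.p.\ never enter this range, and we ignore them. We use three standard tools.

\emph{Independent sums.} A sum of independent variables bounded by $1$, with total variance $V$, is within $\Op(1+\sqrt V)$ of its mean. For particle counts, uniformity in real parameters follows from a union bound over a grid of mesh $n^{-C}$. Moving within one cell changes a count by $\Op(1)$, because only $\Op(1)$ particles occupy a site, or jump during a prescribed set of times of measure $n^{-C/2}$.

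\emph{Martingales.} Let $b$ be deterministic. By Burkholder's inequality, a martingale with quadratic variation $\prec b$ is $\prec\sqrt b$. Likewise, an increasing jump process with jumps $\prec1$ and compensator $\prec b$ is $\prec1+b$. The polynomial moment bounds needed for this are immediate after stopping at time $n^2$.

\emph{Conditioning.} The bounds of the next lemma may be used under $\EE[\,\cdot\mid\cG_t]$, for all $t$ at once. Indeed, the best constants in them have all moments $n^{o(1)}$, and Doob's inequality applies.

\begin{lem}\label{lem:free}
Let $\varrho_t(y)=\EE\eta_t(y)$. Then
\begin{enumerate}
\item[(a)] $\xi_i(t)-\xi_i(s)\prec1+|t-s|^{1/2}$;
\item[(b)] $H_t(y)-H_s(x)\prec1+|y-x|^{1/2}+|t-s|^{1/4}$;
\item[(c)] $\varrho_t(y)-1\prec(1+t)^{-1/4}$, and $\sum_{x<z\le y}(\varrho_t(z)-1)\prec\sqrt{y-x}$;
\item[(d)] $\int_0^t(\eta_s(x)-1)\,ds\prec1+t^{3/4}$.
\end{enumerate}
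In particular, $\eta_t(y)$, $\ell_y$ and $S(t)$ are all $\prec1$.
\end{lem}

\begin{proof}
Part (a) is standard. We have $\EE H_t(x)=\EE F(x+W_t)$. With \eqref{eq:A}, this bounds the mean in (b) and gives the second part of (c). The first part of (c) follows by summation by parts, since $\sum_k|k|^{1/2}|p_t(k+1)-p_t(k)|\le C(1+t)^{-1/4}$. The variance in (b) is $\prec1+|y-x|+|t-s|^{1/2}$. In (d) the mean is bounded by (c), and there are $\Op(1+\sqrt t)$ relevant particles, with independent local times $\prec1+\sqrt t$.
\end{proof}

For $0<v\le1$, let $\theta=2v+O(v^3)$ be the positive root of $\cosh\theta-1=\theta v$. Then $e^{\theta(W_s-vs)}$ is a martingale. Hence, for $a>0$,
\begin{equation}\label{eq:sup}
e^{-\theta(a+1)}\le\PP\big(\sup_s(W_s-vs)\ge a\big)\le e^{-\theta a},\qquad \EE\sup_s(W_s-vs)=\frac1{2v}+O(1).
\end{equation}
The reflection principle gives $\beta_t(s)\ge c(1+s)^{-1/2}$. Conversely, for $K\ge1$,
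\begin{equation}\label{eq:beta}
Y_t(r)\le K+vr\text{ for all }r\le s\quad\Longrightarrow\quad\beta_t(s)\le CK\big(v+(1+s)^{-1/2}\big).
\end{equation}
To see this, we may assume $s^{-1/2}\le v\le1$. The event $\{W_r\le vr\text{ for all }r\ge s\}$ then has probability at least $c$. By Harris' inequality it is positively correlated with $\{W_r\le K+vr\text{ for all }r\le s\}$, and \eqref{eq:sup} bounds the intersection.

\section{Comparison with fixed rate barriers}\label{sec:bar}

From now on $\lambda=n^\eps$, where $\eps>0$ is fixed and arbitrarily small, and $s_v=\lambda v^{-2}$. In this section and the next, all times are at most $t_*=T_n\wedge n^2$. Call a time $t\ge2s_v$
\begin{itemize}
\item \emph{$v$-slow} if $Y_t(s)\le vs+1$ for all $s\le s_v$;
\item \emph{$v$-fast} if $Y_t(s)\ge vs-1$ for all $s\le s_v$, and every ghost to the right of $X_t$ at time $t$ was absorbed after $t-s_v$.
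\end{itemize}
Let $\mathcal H$ be the event that $L_y-L_x\le\sqrt{\lambda(y-x)}$ for all $x<y\le X_{t_*}$. We first show that slowness and fastness persist.

\begin{lem}\label{lem:record}
W.o.p.\ the following holds for all $v\in[n^{-1},\lambda^{-3}]$, all $u\le(\lambda v)^{-3}$ and all $t$, with $g=\lambda(1+\sqrt{vu})$.
\begin{enumerate}
\item[(a)] If $t$ is $v$-slow, then $X_{t+u}-X_t\le vu+g(1+v^2u)$.
\item[(b)] If $t$ is $v$-fast and $\mathcal H$ holds, then $X_{t+u}-X_t\ge vu-g(1+v^2u)$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $gv\le1/2$. Fix deterministic $t,x,v,u$, a time $r\in(0,u]$ and a sign. Define the barrier
\[
b(t+s)=x+vs\mp1\quad(-s_v\le s\le0),\qquad b(t+s)=x+vs\pm g(1+v^2s)\quad(s>0).
\]
Let $\mathcal N$ count the particles that stay above $b$ during $[t-s_v,t]$ and are at or below $b$ at some time in $(t,t+r)$. We claim that w.o.p., for all values of the parameters,
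\begin{equation}\label{eq:margin}
\pm\big(b(t+r)-x-\mathcal N\big)\ge cg .
\end{equation}

Suppose first that there is one particle per site at time $t-s_v$. A walk from $y$ meets $b$ by time $t'$ exactly when $y\le\sup_{s\le t'}(b(s)-W_{s-t+s_v})$. By time reversal, this supremum has mean $b(t')+\mathcal D(t')$, where
\[
\mathcal D(t')=\EE\sup_{0\le s\le t'-t+s_v}\big(W_s-[b(t')-b(t'-s)]\big).
\]
Therefore $\EE\mathcal N=b(t+r)-x+\mathcal D(t+r)-\mathcal D(t)+O(1)$.

The bracket equals $vs$ for $t'=t$. For $t'=t+r$ it equals $vs\pm\Delta(s)$, where $\Delta(s)=gv^2s$ if $s<r$ and $\Delta(s)=g(1+v^2r)+1$ otherwise. Thus $0\le\Delta(s)\le vs/2+1/v$, and $\Delta(s)\ge g$ for $s\ge v^{-2}$. Times $s>s_v$ contribute negligibly to both suprema. With probability at least $c$, we have $\max_{s\le v^{-2}}W_s\le1/v$ and $W_{2v^{-2}}\ge6/v$. On that event the smaller of the two suprema is attained at some $s\ge v^{-2}$, so the two differ by at least $g$. Hence $\pm(\mathcal D(t)-\mathcal D(t+r))\ge cg$. Also $\EE\mathcal N\le C(g+vu)$.

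The true mean is $\sum_y\varrho_{t-s_v}(y)f(y)$, where $f(y)$ is the probability that a walk from $y$ is counted. We compare it with $\sum_yf(y)$ using Lemma~\ref{lem:free}(c). If $u\le v^{-2}$, the pointwise bound gives an error $\prec\sqrt v(g+vu)\le C\sqrt{g+vu}$, since $t-s_v\ge v^{-2}$. If $u>v^{-2}$, note that $f$ is a difference of two monotone functions with values in $[0,1]$, and is negligible outside an interval of length $\prec\lambda vu$. Summation by parts then gives an error $\prec\sqrt{\lambda vu}$. Finally, $\mathcal N-\EE\mathcal N\prec\sqrt{g+vu}$. All these errors are $o(g)$, which proves \eqref{eq:margin}.

Now take $x=X_t$. For (a), use the upper sign, and suppose that $X$ first exceeds $b$ after time $t$ at time $t+r$. Then $X\ge b$ on $[t-s_v,t]$ and $X\le b$ on $(t,t+r)$. So every particle absorbed during $(t,t+r)$ is counted, and $\mathcal N\ge b(t+r)-x-1$. This contradicts \eqref{eq:margin}.

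For (b), use the lower sign, and suppose that $X$ first falls below $b$ after time $t$ at time $t+r$. Every counted particle is alive at time $t$, since $t$ is $v$-fast, and is absorbed during $(t,t+r)$. Thus $\mathcal N\le b(t+r)-x+\sqrt{\lambda vu}$ on $\mathcal H$, which again contradicts \eqref{eq:margin}.
\end{proof}

Next we pass from an average speed to all shorter scales.

\begin{lem}\label{lem:scales}
W.o.p.\ the following holds for all $v\in[2/n,\lambda^{-4}]$, $u\in[\lambda^3v^{-2},\lambda^{-6}v^{-3}]$ and $t\ge u+4s_v$. Put $\delta=\lambda^2(v\sqrt{vu}+v^{-2}u^{-1})$, so that $\delta\le2/\lambda$, and $E(s)=C_\eps\big(\delta vs+\lambda^3(1+\sqrt{vs})\big)$.
\begin{enumerate}
\item[(a)] If $Y_t(u)\le vu$, then $Y_t(s)\le vs+E(s)$ for all $s\le u$.
\item[(b)] Suppose that $\mathcal H$ holds, that $Y_t(u)\ge vu$, and that $Y_t(u)-Y_t(u-4s_v)\le\lambda^{3/2}/v$. Suppose also that at all times in $[t-u,t]$, the ghosts ahead of the front were absorbed less than $s_v$ earlier. Then $Y_t(s)\ge vs-E(s)$ for all $s\le u$.
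\end{enumerate}
\end{lem}

\begin{proof}
Let $f(s)=\pm(Y_t(s)-vs)$, with the upper sign in (a), and let $\phi(a)=\sup_{s\le u}(f(s)-as)\ge0$. For $a\in[\delta v,v/2]$, choose $s$ with $f(s)-as\ge\phi(a)-1$.

We claim that $s\le u-4s_v$. Otherwise $f(s)\ge as-1\ge\lambda^2/(2v)-1$. But $f(s)\le v(u-s)\le4\lambda/v$ in case (a), and $f(s)\le Y_t(u)-Y_t(s)\le\lambda^{3/2}/v$ in case (b). This proves the claim.

By the choice of $s$, the time $t-s$ is now $(v+a)$-slow in case (a) and $(v-a)$-fast in case (b). Lemma~\ref{lem:record} gives
\[
\phi(a)\le C\lambda(1+\sqrt{vs})(1+v^2s)\le C\lambda^3v/a+Cas/\lambda .
\]
Here we used $\lambda v^2\sqrt{vu}\le a/\lambda$ and $\lambda\sqrt{vs}\le as/\lambda+\lambda^3v/a$. Since $as/2\le\phi(a/2)+1$, we obtain
\[
\phi(a)\le C\lambda^3v/a+C\phi(a/2)/\lambda .
\]
Iterate this $k=\lceil4/\eps\rceil$ times and use $\phi\le n^3$. We get $\phi(a)\le C_\eps\lambda^3v/a$ for $2^k\delta v\le a\le v/2$. Minimizing $as+\phi(a)$ over this range gives $f(s)\le E(s)$ for every $s\le u$.
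\end{proof}

\section{A priori bounds}\label{sec:apriori}

We begin with an upper bound on the speed.

\begin{lem}\label{lem:robust}
If $1\le s\le t$ and $Y_t(s)\le\sqrt s$, then $S(t)\prec\beta_t(s/3)$.
\end{lem}

\begin{proof}
Let $\PP_y$ be the law of a walk $\xi$ started from $y>X_{t-s}$ at time $t-s$. Let $\mathcal S$ and $\mathcal S'$ be the events that it avoids the front until time $t$ and until time $t-2s/3$, respectively. Split the time interval into thirds and reverse the last one. This gives
\[
\PP_y(\mathcal S,\ \xi(t)=X_t+1)\le\PP_y(\mathcal S')\cdot Cs^{-1/2}\cdot\beta_t(s/3).
\]
By Harris' inequality, $\PP_y(\mathcal S)\ge\PP_y(\mathcal S')\,\PP(W_r\ge\sqrt s\text{ for all }r\in[s/3,s])\ge c\,\PP_y(\mathcal S')$.

So, given $\cG_t$ and its position at time $t-s$, a living particle is at $X_t+1$ with probability at most $Cs^{-1/2}\beta_t(s/3)$. By Lemma~\ref{lem:free}, only $\Op(\sqrt s)$ particles are close enough at time $t-s$ to contribute.
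\end{proof}

\begin{prop}\label{prop:holder}
For $x<y\le X_{t_*}$ we have $L_y-L_x\prec\sqrt{y-x}$. Consequently $\mathcal H$ holds w.o.p., and $N_y-N_x\prec(y-x)^{1/4}$.
\end{prop}

\begin{proof}
Let $m=y-x$. We may assume $m\ge\lambda^{14}$, since $\ell_z\prec1$. Put $v=\lambda^{-7}m^{-1/2}$. Let $t_1$ be the infimum of the $v$-slow times in $[T_x+2s_v,T_y]$, or $t_1=T_y$ if there are none. We bound the losses before and after $t_1$ separately.

Let $T_x\le t<t_1$. From any time in $[T_x+2s_v,t]$ we can step back by at most $s_v$, over an interval on which the average speed exceeds $v$. Chaining these steps gives $Y_t(s)\ge v(s-2s_v)$ for $s\le t-T_x$. In particular, $t-T_x\le m/v+2s_v$. By Lemma~\ref{lem:free}(a), every particle that is at or behind the front at some time in $[T_x,t]$ lies at or to the left of $z=X_t+\lceil\lambda/v\rceil$ at time $t$. Hence the number of absorptions in $(T_x,t]$ is at most $z-x+H_t(z)-H_{T_x}(x)$. By Lemma~\ref{lem:free}(b), $L(t)-L_x\prec\lambda^8\sqrt m$.

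Now let $t_1<t\le T_y$, and take a $v$-slow time $t_0\in[t_1,t]$. Put $u=s_v+\min(t-t_0,m/v)$. Then $Y_t(u)\le3vu$. This follows from Lemma~\ref{lem:record}(a) if $t-t_0\le m/v$, and from $Y_t(u)\le m$ otherwise. Lemma~\ref{lem:scales}(a) applies with speed $v'=\lambda^2v$, and gives $Y_t(s)\le C\lambda^3(1+v's)$ for $s\le u$. Lemma~\ref{lem:robust} with $s=\lambda^{-7}v'^{-2}$, together with \eqref{eq:beta}, yields $S(t)\le\lambda^9v$.

The losses in $(T_x,T_y]$ at times when $S(t-)\le\lambda^9v$ have compensator at most $2\lambda^9v\int_{T_x}^{T_y}S\prec\lambda^9vm$. So their number is $\prec\lambda^2\sqrt m$. As $\eps$ is arbitrary, the bound on $L$ follows. The bound on $N$ follows because its quadratic variation is $\sum\ell_z^2$.
\end{proof}

The next proposition shows that the deficit governs the motion of the front, up to factors $n^{o(1)}$.

\begin{prop}\label{prop:apriori}
\begin{enumerate}
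\item[(a)] Let $s\le t$ and $Y=Y_t(s)$, and let $d$ be either $1+D(t)$ or $1+D(t-s)$. Then
\[
s\prec d^2+dY+Y^{3/2},\qquad D(t)-D(t-s)\prec\sqrt{d+Y}.
\]
In particular $T_n\prec n^{3/2}$, so $t_*=T_n$ w.o.p., and $D(t)\prec\sqrt n$.
\item[(b)] Each ghost ahead of the front at time $t$ was absorbed at most $\Op((1+D(t))^2)$ earlier, and lies within $\Op(1+D(t))$ of the front.
\item[(c)] Fix $\gamma>0$. If $d=D(t)\ge n^\gamma$, then w.o.p.\ $t\ge d^{8/3}$. For $s\le d^{8/3}$ we have $D(t-s)\in[d/2,2d]$ and $Y_t(s)\prec d+s/d$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By \eqref{eq:mass}, Lemma~\ref{lem:free}(b) and Proposition~\ref{prop:holder},
\begin{equation}\label{eq:Dhol}
D(t)-D(t-s)\prec1+Y^{1/2}+s^{1/4}.
\end{equation}
Suppose that the front moves by at most $\sqrt r$ in an interval of length $r\ge\lambda$. By Lemma~\ref{lem:free}(c), w.o.p.\ at least $c\sqrt r$ particles are behind the front at the start of that interval and ahead of it at the end. They are ghosts, so the final deficit is at least $c\sqrt r$.

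Let $K$ be the maximum of $1+D$ on $[t-s,t]$. It follows that the front moves by at least $K$ in every subinterval of length $\lambda K^2$. Therefore $s\prec K(K+Y)$. Also $K\prec d+Y^{1/2}+s^{1/4}$ by \eqref{eq:Dhol}. These two bounds give the estimate on $s$, and \eqref{eq:Dhol} then gives the estimate on $D$. For the last assertions take $s=t$ and use $D(0)=0$.

(b) If a ghost absorbed at time $t-s$ is ahead of $X_t$, then $Y_t(s)\prec1+\sqrt s$ by Lemma~\ref{lem:free}(a). Part (a) gives $s\prec(1+D(t))^2$. The bound on the distance follows from Lemma~\ref{lem:free}(a) again.

(c) Let $s'$ be the time since the absorption of the oldest ghost ahead of the front. All ghosts ahead of the front lie within $\Op(1+\sqrt{s'})$ of it, so $d^2\prec s'$. By the proof of (b), $s'\prec d^2$ and $Y_t(s')\prec d$. Step back by $s'$ and repeat. As long as $D$ stays in $[d/2,2d]$, this gives $Y_t(s)\prec d+s/d$. By \eqref{eq:Dhol}, that bound keeps $D$ in $[d/2,2d]$ for $s\le d^{8/3}$. In particular we do not reach time $0$.
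\end{proof}

Replacing $n$ by $Cn$, we may use all our estimates for sites up to any fixed multiple of $n$.

\section{Regularity of the speed}\label{sec:reg}

In this section $\gamma>0$ is fixed, and $\eps$ is small compared with $\gamma$. We first show that Sly's formula for the speed holds approximately for a fixed initial configuration.

\begin{lem}\label{lem:sly}
Let $K\ge n^\gamma$, $D(t)\le K$, $K^{8/3}\le t\le T_n$ and $s_0=\lambda^5K^2$. Then w.o.p.
\[
2S(t)=\beta_t(s_0)\big(1+O(\lambda^CK^{-1/3})\big),\qquad \max_ih_i(t)\le\beta_t(s_0)/K .
\]
\end{lem}

\begin{proof}
By Proposition~\ref{prop:apriori}(a), $Y_t(r)\ge\lambda^2\sqrt r$ for $s_0\le r\le t$. This property is $\cG_t$-measurable, and it is all that we use.

Let $s_1=K^{8/3}$, and let $I$ be the set of sites in $X_t+(\lambda^2\sqrt{s_0},2\lambda^2\sqrt{s_0}]$. Define $\PP_y$ and $\mathcal S$ as in Lemma~\ref{lem:robust}, with $s=s_1$. Let $|y-X_t|\le\lambda\sqrt{s_1}$, and put $p=p_{s_1}(y-X_t)\ge e^{-C\lambda^2}$.

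Reverse time. Up to probability $e^{-c\lambda^4}$, a backward walk from $I$ never meets the front. Up to the same error, a backward walk from $X_t+1$ moves by at most $\lambda^2\sqrt{s_0}$ in time $s_0$, and does not meet the front after that time. For $|k|\le s/2$, the local limit theorem \cite[Theorem 2.5.6]{LL} states that
\[
p_s(k)=(2\pi s)^{-1/2}\exp\big(-k^2/2s+O(s^{-1/2}+|k|^3s^{-2})\big).
\]
Since $\sqrt{s_0/s_1}=\lambda^{5/2}K^{-1/3}$, we obtain, with relative errors $O(\lambda^CK^{-1/3})$,
\[
\PP_y(\mathcal S,\ \xi(t)=X_t+1)\approx\beta_t(s_0)\,p,\qquad \PP_y(\mathcal S,\ \xi(t)\in I)\approx|I|\,p .
\]
Divide by $\PP_y(\mathcal S)$, and average over the position $y$ of particle $i$ at time $t-s_1$. This gives
\[
h_i(t)\approx\beta_t(s_0)\,|I|^{-1}\,\PP(\tau_i>t,\ \xi_i(t)\in I\mid\cG_t).
\]
By Lemma~\ref{lem:free}(a), positions with $|y-X_t|>\lambda\sqrt{s_1}$ contribute negligibly to both sides, even after summing over $i$. The bound on $h_i$ follows. By the same lemma, $I$ contains no ghosts, and it contains $|I|+\Op(\sqrt{|I|})$ particles. Summing over $i$ gives the formula for $S$.
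\end{proof}

\begin{prop}\label{prop:equil}
Let $t\le T_n$, $d=D(t)\ge n^\gamma$ and $v=1/(2d)$. Let $a_t=t-T_{X_t}$ be the time since the last jump of the front. Then
\begin{align}
Y_t(s)-vs&\prec d^{-1/3}vs+\sqrt{vs}+1\qquad(s\le10d^{7/3}),\label{eq:Y}\\
S(t)/v-1&\prec d^{-1/3}+(1+a_t)^{-1/2},\label{eq:S}\\
\Lambda(t)-2S(t)^2&\prec d^{-3}.\label{eq:Lam}
\end{align}
\end{prop}

\begin{proof}
Let $u=10d^{7/3}$ and $\bar v=Y_t(u)/u$. By Proposition~\ref{prop:apriori}, $1/d\prec\bar v\prec1/d$, and both parts of Lemma~\ref{lem:scales} apply with speed $\bar v$. This proves \eqref{eq:Y} with $\bar v$ in place of $v$.

Let $s_0=\lambda^5d^2$. By Proposition~\ref{prop:apriori}(b), $d$ is the number of particles ahead of $X_t$ that met the front during $[t-s_0,t]$. On this interval the front lies between the lines $X_t-\bar vs\pm\lambda^Cd^{2/3}$, where $s$ is backward time. For each such deterministic line, the corresponding count has mean $1/(2\bar v)+O(\lambda^Cd^{2/3})$. This follows from time reversal, \eqref{eq:sup} and Lemma~\ref{lem:free}(c). The count deviates from its mean by $\Op(\sqrt d)$. So $\bar v=v(1+\Op(d^{-1/3}))$, and \eqref{eq:Y} follows.

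Next, condition on $X$, and let $\tau$ be the first $s$ with $W_s>Y_t(s)$. Then $W_\tau=Y_t(\tau)+1$. Stop the martingale $e^{\theta(W_s-vs-1)}$ at $\tau\wedge s_0$. On $\{\tau>s_0\}$ it is at most $2$, and it is at most $e^{-c\lambda^5}$ outside an event of probability $e^{-c\lambda^5}$. Therefore
\[
\beta_t(s_0)=1-e^{-\theta}+\EE\big[e^{\theta(Y_t(\tau)-v\tau)}-1;\ \tau\le s_0\big]+O(e^{-c\lambda^5}).
\]
For $s\le a_t$ we have $Y_t(s)=0$, so \eqref{eq:Y} gives $vs\prec1$ there. Hence the term $1$ in \eqref{eq:Y} can be replaced by $\one\{s>a_t\}$. Also $\PP(\tau>s)\prec(1+s)^{-1/2}+v$ for $s\le s_0$, by \eqref{eq:beta}. Integrating,
\[
\EE\big[|Y_t(\tau)-v\tau|;\ \tau\le s_0\big]\prec\lambda^C\big(d^{-1/3}+(1+a_t)^{-1/2}\big).
\]
Since $\theta=2v+O(v^3)$, Lemma~\ref{lem:sly} with $K=d$ gives \eqref{eq:S}. It also gives $\max h_i\prec d^{-2}$, and hence \eqref{eq:Lam}.
\end{proof}

We integrate these estimates over a block of sites.

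\begin{lem}\label{lem:block}
Let $d=D_x$. Suppose that $d^{2/3}\le\sqrt m\le w\le dn^{-\gamma}$ and $|r-d|\le w$. Then
\begin{equation}\label{eq:block}
A_{x+m}-A_x=\frac{2m}r-\frac{T_{x+m}-T_x}{2r^2}+\frac1{r^3}\sum_{x<y\le x+m}(D_y-r)^2+\Op\Big(\frac{mw}{d^3}\Big(\frac{w^2}d+d^{2/3}\Big)\Big).
\end{equation}
Moreover,
\begin{equation}\label{eq:crudeblock}
T_{x+m}-T_x=2md\big(1+\Op(w/d)\big),\qquad A_{x+m}-A_x=\frac md\big(1+\Op(w/d)\big).
\end{equation}
\end{lem}

\begin{proof}
All integrals are over $[T_x,T_{x+m}]$, where $D(t)-r\prec w$ by Proposition~\ref{prop:apriori}(a). Split the block into pieces of between $d^{4/3}$ and $3d^{4/3}$ sites. On each piece $D$ varies by $\Op(d^{2/3})$. By \eqref{eq:Y}, the time per site on it is $2D(1+\Op(d^{-1/3}))$. This gives the first part of \eqref{eq:crudeblock}, and also
\[
\int(D(t)-r)^2dt=2r\sum_y(D_y-r)^2+\Op(mdwe),\qquad e:=w^2/d+d^{2/3}.
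\]

Now write
\[
2S^2=\frac{2S}r-\frac1{2r^2}+2\Big(S-\frac1{2r}\Big)^2 .
\]
The martingale $X-\int S$ gives $\int S=m+\Op(\sqrt m)$. By \eqref{eq:S},
\[
S-\frac1{2r}=\frac{r-D(t)}{2r^2}+\Op\big(ed^{-2}+d^{-1}(1+a_t)^{-1/2}\big).
\]
Since $\int(1+a_t)^{-1}dt\prec m$, this error has $L^2(dt)$ norm $\prec\sqrt{md}\,ed^{-2}$. By the Cauchy--Schwarz inequality,
\[
2\int\Big(S-\frac1{2r}\Big)^2dt=\frac1{2r^4}\int(D(t)-r)^2dt+\Op(mwe/d^3).
\]
The error $\sqrt m/d$ from $\int S$ and the error $m/d^2$ from \eqref{eq:Lam} are both $O(mwe/d^3)$. This proves \eqref{eq:block}, which implies the second part of \eqref{eq:crudeblock}.
\end{proof}

\section{The first order approximation}\label{sec:first}

Define
\[
\bar L(x)=\int_0^x\frac{dy}{R(y)}=R(x)+F(x),\qquad U_x=L_x-\bar L(x),\qquad V_x=T_x-\Theta(x).
\]
Let $\omega=\max_{[x,y]}|F-F(x)|$. On $[x,y]$ we have $R\ge\bar L-\bar L(x)-\omega$, and so $\bar L(y)-\bar L(x)\le\omega+\sqrt{2(y-x)}$. Thus $\bar L$ and $R$ change by $\Op(\sqrt{y-x})$ between $x$ and $y$. By \eqref{eq:mass} and Lemma~\ref{lem:free}(b),
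\begin{equation}\label{eq:DR}
D_x=R(x)+U_x+\Op(n^{3/8}).
\end{equation}

\begin{lem}\label{lem:U}
For $x\le n$ we have $U_x\prec n^{3/8}$.
\end{lem}

\begin{proof}
Let $K=\lambda n^{3/8}$. Suppose that $|U_y|\ge2K$, and let $x<y$ be the last site with $|U_x|\le K$. Then $x\ge\lfloor\sqrt n\rfloor$ by Proposition~\ref{prop:holder}, and $U$ has constant sign on $[x,y]$.

Cut $[x,y]$ into consecutive blocks. A block that starts with deficit $d$ has length $m=\lceil d^{4/3}\rceil$ if $d\ge n^{1/10}$, and $m=\lceil n^{1/10}\rceil$ otherwise. On each block, $L$, $\bar L$ and $R$ vary by $\Op(n^{1/3})$. Write $\Delta$ for the increment over a block.

If $U>0$, then $R\le d-K/4$ on each block by \eqref{eq:DR}. In particular $d\ge K/4$. Since $K/d\gg d^{-1/3}$, \eqref{eq:crudeblock} gives $\Delta A\le m/(d-K/4)\le\Delta\bar L$.

If $U<0$, then $R\ge d+K/4$ on each block. When $d\ge n^{1/10}$, we get $\Delta A\ge\Delta\bar L$ in the same way. When $d<n^{1/10}$, the deficit stays below $K'=2n^{1/10}$ on the block. Lemma~\ref{lem:sly} applies with $K'$, because $S\prec1$ implies $\sqrt n\prec T_x$. It gives $1/K'\prec S$ and $\Lambda\ge S^2$. Hence $m/K'\prec\Delta A$, and again $\Delta A\ge\Delta\bar L$.

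In both cases the increments of $A-\bar L$ over complete blocks push $U$ towards zero. So $|U_y|\le K+\max_{z\le y}|N_z-N_x|+\Op(n^{1/3})<2K$, a contradiction.
\end{proof}

The relation $dT=2D\,dx$ is needed to higher accuracy than \eqref{eq:Y} provides. We obtain it from the center of mass. Let
\[
M_x=\sum_{1\le z_i\le x}\big(\xi_i(\tau_i)-z_i\big).
\]
All these particles have $\tau_i\prec n^{3/2}$, and the $\tau_i$ are stopping times for the walks. So, with deterministic weights $\alpha_i$,
\begin{equation}\label{eq:M}
\sum_{1\le z_i\le n}\alpha_i\big(\xi_i(\tau_i)-z_i\big)\prec n^{3/4}\Big(\sum\alpha_i^2\Big)^{1/2}.
\end{equation}

\begin{lem}\label{lem:odometer}
For $x\le n$ we have $\frac12V_x=\sum_{y<x}U_y+M_x+\mathcal E_x$, with $\mathcal E_x\prec n^{9/8}$.
\end{lem}

\begin{proof}
Consider only particles with $z_i\ge1$. Let $f_i(z)=(z-x)^+$ if $z_i\le x$, and $f_i(z)=(x-z)^+$ otherwise. By Dynkin's formula, $\sum_if_i(\xi_i(t\wedge\tau_i))$ is half the time spent at $x$ by living particles, plus a martingale. Only $\Op(n^{3/4})$ particles visit $x$ by time $T_x\prec n^{3/2}$. So the martingale is $\Op(n^{9/8})$ at that time.

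By Proposition~\ref{prop:apriori}, ghosts visit $x$ before $T_x$ only during a final period of length $\Op(n)$. Hence, by Lemma~\ref{lem:free}(d), the time spent at $x$ by living particles is $T_x+\Op(n^{9/8})$.

On the other hand, $f_i(z)=(x-z)^+-(x-z_i)^++\one\{z_i\le x\}(z-z_i)$. For each $y\le x$, there are $\ell_y$ particles stopped at $y$ at time $T_y$, and one stopped at $y-1$. At $t=T_x$ the sum therefore equals
\[
x+\sum_{y<x}\big(L_y-F(y)\big)+\sum_{z_i\le x}\big(\xi_i(T_x\wedge\tau_i)-z_i\big).
\]
The first sum is $\sum_{y<x}U_y+\Theta(x)/2+\Op(n)$. The second differs from $M_x$ by the later displacements of $\Op(n^{3/4})$ particles. These form a martingale increment of size $\Op(n^{9/8})$.
\end{proof}

The last two lemmas and \eqref{eq:M} give
\begin{equation}\label{eq:first}
V_x\prec n^{11/8}\qquad(x\le n).
\end{equation}
By the Borel--Cantelli lemma, this proves Theorem~\ref{thm:as}(1).

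\section{The second order contributions}\label{sec:second}

Fix $0<\gamma\le1/100$, and set
\[
m=\lfloor n^{3/4+\gamma}\rfloor,\qquad d_*=n^{3/8+3\gamma},\qquad x_k=km,\qquad r_k=R(x_{k-1})\vee d_*,\qquad t_k=\Theta(x_{k-1}),
\]
where $R=\Theta=0$ on the negative axis. Block $k$ is $(x_k,x_{k+1}]$, and $\Delta_k$ denotes the increment over it. We consider only blocks with $x_k\le Cn$. A block is \emph{good} if $r_k>d_*$, and \emph{bad} otherwise. It is \emph{high} if $r_k\ge n^{0.49}$.

On a good block $R=r_k+\Op(\sqrt m)$, and on every block $R\le2r_k$. Hence
\begin{equation}\label{eq:sumr}
\sum_k\frac m{r_k^2}\le\frac2{d_*}\sum_k\Delta_k\bar L\prec n^{1/8-3\gamma}.
\end{equation}
Define
\begin{gather*}
u_k=U_{x_k}+\frac{\mathcal E_{x_k}}{r_k^2},\qquad e_k=\frac{mn^{3/4}}{r_k^3},\qquad a_k=\Big(1-\frac m{r_k^2}\Big)\one\{k\text{ good}\},\\
Q_k=\sum_{x_k<y\le x_{k+1}}\Big[\big(H_{t_k}(y)-F(x_{k-1})\big)^2-\big(F(y)-F(x_{k-1})\big)^2\Big].
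\end{gather*}
We have $u_k\prec n^{3/8}$, and $Q_k\prec m^2$, so that $Q_k/r_k^3\prec n^\gamma e_k$.

\begin{prop}\label{prop:rec}
For bad $k$, $u_{k+1}\prec n^{8\gamma}e_k$. For good $k$,
\begin{equation}\label{eq:rec}
u_{k+1}=a_ku_k+\Delta_kN-\frac{\Delta_kM}{r_k^2}+\frac{Q_k}{r_k^3}+\Op\big(e_k(n^{-\gamma/2}+n^{-3/8+\gamma/2}|u_k|)\big),
\end{equation}
and on block $k$,
\begin{equation}\label{eq:osc}
U_y-u_k\prec\omega_k:=m^{3/2}r_k^{-2}+n^{1/5}.
\end{equation}
\end{prop}

\begin{proof}
The first claim restates $u_{k+1}\prec n^{3/8}$. Let $k$ be good and $r=r_k$. By \eqref{eq:DR}, $D_y-r\prec\sqrt m$ on the block. By \eqref{eq:crudeblock} and the monotonicity of $A$, the increments of both $A$ and $\bar L$ from $x_k$ to $y$ equal $(y-x_k)/r+\Op(m^{3/2}r^{-2}+r^{1/3})$. Together with $N_y-N_{x_k}\prec m^{1/4}$ and $\mathcal E_{x_k}\prec m^{3/2}$, this gives \eqref{eq:osc}.

Call an error \emph{admissible} if it is $\Op(mr^{-3}n^{3/4-\gamma/2})$. The error in \eqref{eq:block}, with $w$ of order $\sqrt m$, is admissible. The identity $1/R=2/r-R/r^2+(R-r)^2/(r^2R)$ shows that $\bar L,\Theta,R$ satisfy the same expansion as $A,T,D$. Subtracting, we get, up to an admissible error,
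\[
\Delta_kU=\Delta_kN-\frac{\Delta_kV}{2r^2}+\frac1{r^3}\sum_y\big[(D_y-r)^2-(R(y)-r)^2\big].
\]

By \eqref{eq:first}, $T_y-t_k\prec n^{11/8}$, so $H_{T_y}(y)-H_{t_k}(y)\prec n^{11/32}$. Therefore
\begin{align*}
R(y)-r&=F(x_{k-1})-F(y)+O(m/r),\\
D_y-r&=F(x_{k-1})-H_{t_k}(y)+\Op\big(|u_k|+\omega_k+m/r+n^{11/32}\big).
\end{align*}
All terms here are $\prec\sqrt m$. So the last sum equals $Q_k+\Op(m^{3/2}|u_k|)$, up to terms that give admissible errors.

By Lemma~\ref{lem:odometer}, $\Delta_kV/2=mu_k+\Delta_kM+\Delta_k\mathcal E+\Op(m\omega_k)$, and the error $m\omega_k/r^2$ is admissible. Finally,
\[
u_{k+1}-u_k=\Delta_kU+r^{-2}\Delta_k\mathcal E+\mathcal E_{x_{k+1}}(r_{k+1}^{-2}-r^{-2}).
\]
The last term is $\Op(n^{9/8}\sqrt m\,r^{-3})$, which is admissible. Combining these gives \eqref{eq:rec}.
\end{proof}

The terms $Q_k$ produce the drift.

\begin{lem}\label{lem:drift}
Let $b_k=(1-\sigma^2)\sqrt{t_k/\pi}$. With probability tending to one, now also over $\eta$, all partial sums of $(Q_k-mb_k)/r_k^3$ over high blocks are at most $n^{0.18}$ in absolute value.
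\end{lem}

\begin{proof}
Let $\mathcal K_j$ be generated by the numbers and the walks of the particles starting in $[1,x_j]$. Then $r_k$ and $t_k$ are $\mathcal K_{k-1}$-measurable, and we may restrict to $t_k\le n^{3/2+\gamma}$. Since $m\gg\sqrt{t_k}$, we may replace $H_{t_k}(y)-F(x_{k-1})$ in $Q_k$ by
\[
\#\{i:x_{k-1}<z_i\le x_{k+2},\ \xi_i(t_k)\le y\}-(y-x_{k-1}).
\]
Given $\mathcal K_{k-1}$, this has negligible mean. With $q_z=\PP(z+W_{t_k}\le y)$, its variance is
\[
\sum_{x_{k-1}<z\le x_{k+2}}\big[\sigma^2q_z+(1-\sigma^2)q_z(1-q_z)\big]=\sigma^2(y-x_{k-1})+\frac{1-\sigma^2}2\,\EE|W_{2t_k}|+o(1).
\]
Hence the modified $Q_k$ has conditional mean $mb_k+O(m)$. It is $\mathcal K_{k+2}$-measurable, and by Rosenthal's inequality its conditional $L^p$ norms are $O(m^2)$. Split the sum according to $k$ modulo $3$, and apply Burkholder's inequality. The partial sums are $\prec\sqrt{n/m}\,m^2n^{-1.47}\le n^{0.17}$.
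\end{proof}

We now solve the recursion between two indices $j_0<J$ that depend only on $\eta$. Sums over $k$ run over $j_0\le k<J$. Let
\[
\phi_k=m\sum_{k<j\le J}a_{k+1}\cdots a_{j-1},\qquad \Psi=\sum_k\phi_ke_k,\qquad \Psi'=\Big(\sum_{k\text{ good}}\frac{\phi_k^2mn^{3/2}}{r_k^4}\Big)^{1/2},
\]
and let $\Psi^\flat$ be the part of $\Psi$ coming from blocks that are not high. These quantities depend only on $\eta$.

\begin{prop}\label{prop:rep}
If $j_0=0$, then $V_{x_J}\prec n^{5/4}+n^{8\gamma}\Psi+\Psi'$. For any $j_0$, suppose that
\begin{equation}\label{eq:hyp}
|u_{j_0}|\le n^{1/4-\gamma/10},\qquad\Psi\le n^{5/4+\gamma/3},\qquad\Psi^\flat\le n^{5/4-9\gamma}.
\end{equation}
Then, outside an event of probability tending to zero,
\begin{equation}\label{eq:rep}
\frac{V_{x_J}-V_{x_{j_0}}}2=\sum_{k\text{ good}}\phi_k\Delta_kN+\sum_k\Big(1-\frac{\phi_k}{r_k^2}\one\{k\text{ good}\}\Big)\Delta_kM+\sum_{k\text{ high}}\frac{\phi_kmb_k}{r_k^3}+o(n^{5/4}).
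\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:odometer}, \eqref{eq:osc} and \eqref{eq:sumr}, the left side of \eqref{eq:rep} is
\[
m\sum_{j_0<j\le J}u_j+\sum_k\Delta_kM+\Op\big(n^{5/4-\gamma}+mn^{3/8}\,\#\{\text{bad }k\}\big).
\]
Since $\phi_k\ge m$, the last term is $\prec n^{8\gamma}\Psi^\flat$. Also
\[
m\sum_{j_0<j\le J}u_j=\sum_k\phi_k(u_{k+1}-a_ku_k)+O(n|u_{j_0}|).
\]
Insert Proposition~\ref{prop:rec}. On every block, the terms other than those with $N$ and $M$ are $\prec n^{8\gamma}e_k$. The martingale bounds on $N$ and $M$ then give the first claim, as $u_0=0$.

Assume \eqref{eq:hyp}. The blocks that are not high give errors $\prec n^{8\gamma}\Psi^\flat$, and the admissible errors sum to $\Op(n^{-\gamma/2}\Psi)$. Since $\phi_{k-1}\le m+\phi_k$ and $0\le\phi_k\le x_J$, the sequence $\phi_k$ has total variation $O(n)$. By Lemma~\ref{lem:drift} and summation by parts, replacing $Q_k$ by $mb_k$ on the high blocks costs $O(n^{1.18})$.

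It remains to bound the terms of \eqref{eq:rec} containing $|u_k|$ on high blocks. Their total is $\prec n^{-0.09}\,m\sum_j|u_j|$. Solve the recursion for each $u_j$ separately. The $N$ terms give $\Op(n^{1/4})$. The $M$ terms give
\[
\Op\Big(\Big(\sum_{k<j}(a_{k+1}\cdots a_{j-1})^2\,mn^{3/2}r_k^{-4}\Big)^{1/2}\Big).
\]
Sum over $j$, and use the Cauchy--Schwarz inequality and $r_k\ge n^{3/8}$. We get
\[
m\sum_j|u_j|\prec n^{5/4}+n^{8\gamma}\Psi+(n^{11/8}\Psi)^{1/2}.
\]
The right side is $O(n^{1.335})$, so these terms are $o(n^{5/4})$ as well.
\end{proof}

\section{Multi-scale analysis and the limiting fluctuations}\label{sec:limit}

\subsection{Coupling with the Bessel process}
By the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}, there is a coupling in which almost surely $\omega(x):=\sup_{[0,x]}|F+\sigma B|=o(x^{1/5})$. The walks are taken independent of $B$ given $\eta$. On $[0,x]$, the difference $\bar L-\int\cR^{-1}$ moves towards zero whenever its absolute value exceeds $\omega(x)$. Hence
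\begin{equation}\label{eq:kmt}
R(x)-\cR(x)=o(x^{1/5}),\qquad\Theta(x)-\vartheta(x)=o(x^{6/5}).
\end{equation}
The process $n^{-1/2}\cR(n\,\cdot)$ has the law of $\cR$. If $\sigma^2<2$, the dimension exceeds $2$, or $\sigma=0$. In that case it is classical that $\cR>0$ on $(0,\infty)$, and that $\cR(x)=x^{1/2+o(1)}$ almost surely as $x\to0$ and as $x\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:as}(2)]
The blocks near $[n/2,n]$ have $r_k=n^{1/2+o(1)}$. Iterate \eqref{eq:rec} over them, and use \eqref{eq:osc}, \eqref{eq:M} and $\sum e_k\prec n^{1/4}$. This gives $|U_y|\le|U_{n/2}|+\Op(n^{1/4+\gamma})$ for $n/2\le y\le n$.

Sum over dyadic $n$, and recall that $\gamma$ is arbitrary. Almost surely $U_x=O(x^{1/4+\eps})$. By Lemma~\ref{lem:odometer}, $V_x=O(x^{5/4+\eps})$. Since $\Theta'(x)=x^{1/2+o(1)}$, inverting gives the claim. The version with $\cX$ follows from \eqref{eq:kmt}.
\end{proof}

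For $\sigma^2\ge2$ we must control the scales on which $\cR$ is small. The next lemma is the source of the threshold $3$. Put
\[
\nu=1-\frac2{\sigma^2},\qquad\kappa=\frac{\sigma^2-1}{2\sigma^2},\qquad\text{so that}\qquad1-\frac\nu\kappa=\frac{3-\sigma^2}{\sigma^2-1}.
\]

\begin{lem}\label{lem:bessel}
Let $\sigma^2\ge2$, and fix $x>0$. For dyadic $\rho\le1/2$ let $E_\rho=\{y\le x:\rho\le\cR(y)\le2\rho\}$, and
\[
Z_\rho=\int_{E_\rho}\frac{\Phi_x}{\cR^3}+\Big(\int_{E_\rho}\frac{\Phi_x^2}{\cR^4}\Big)^{1/2}.
\]
For every $\eps>0$, almost surely $Z_\rho=O(\rho^{1-\nu/\kappa-\eps})$ and $|\{y\le x:\cR(y)\le\rho\}|=O(\rho^{2-\nu-\eps})$.
\end{lem}

\begin{proof}
The dimension is $2-\nu$, so $\PP(\cR(y)\le\rho)\le C\min(1,(\rho/\sqrt y)^{2-\nu})$. Hence the expected time spent below $4\rho$ in a bounded interval is $O(\rho^{2-\nu}\log(1/\rho))$. This gives the second claim.

Cover $E_\rho$ by intervals $[y_j,y_j']$. Here $y_j$ is the next time in $[\rho,2\rho]$, and $y_j'$ is the subsequent exit time from $(\rho/2,4\rho)$. Given the past, the length $l_j$ is of order $\rho^2$ with probability at least $c$, and $l_j/\rho^2$ has exponential tails. So the expected number of intervals with $y_j\le x$ is $O(\rho^{-\nu}\log(1/\rho))$.

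On the $j$-th interval, $\Phi_x\le l_j+\Phi_\infty(y_j')$. Make Lamperti's time change $ds=\cR^{-2}dy$, which runs to infinity before $\cR$ reaches zero. It shows that $\Phi_\infty(y_j')/\cR(y_j')^2$ is independent of the past, with the law of
\[
\int_0^\infty e^{(1-\sigma^2)s+2\sigma B_s}\,ds .
\]
For $q<\kappa$, the $q$-th moment of the integrand is $e^{qs(1-\sigma^2+2q\sigma^2)}$, which decays exponentially. By subadditivity over unit intervals, the integral has a finite $q$-th moment.

The $j$-th interval contributes at most $C\rho^{-3}(l_j+\rho^2)(l_j+\Phi_\infty(y_j'))$ to $Z_\rho$. This has conditional $q$-th moment $O(\rho^q)$. By subadditivity again, $\EE Z_\rho^q\le C\rho^{q-\nu}\log(1/\rho)$. Take $q$ close to $\kappa$, and apply Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

We transfer this to the weights $\phi_k$. By \eqref{eq:kmt}, on a good block $r_k=\cR(1+O(n^{-\gamma}))$. So along a run of good blocks,
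\begin{equation}\label{eq:prod}
\prod a_l=\exp\Big(-(1+O(n^{-\gamma}))\int\cR^{-2}\Big).
\end{equation}
Either the integral is at most $n^\gamma$, or the product is negligible. Hence $\phi_k\le C\Phi_{x_J+n}(y)$ for $y$ in a good block $k$.

For bad $k$ we have $\phi_k\le m+\phi_{k+1}\one\{k+1\text{ good}\}$, and $e_k\le Ce_{k+1}$. Put $\rho_*=d_*/\sqrt n$. Since $m\le d_*^2$, the second claim of the lemma shows that $\sum_{k\text{ bad}}me_k=O_P(n^{5/4}\rho_*^{1-\nu-\eps})$. Here $O_P$ denotes boundedness in probability. By scaling, for $\sigma^2\ge2$ we obtain
\begin{equation}\label{eq:Psi}
\Psi+\Psi'=n^{5/4}\,O_P\Big(1+\sum_{\rho\ge\rho_*/4}\rho^{1-\nu/\kappa-\eps}\Big),
\end{equation}
where the sum is over dyadic $\rho\le1/2$. If $2\le\sigma^2<3$, the same argument gives $c>0$ with the following property. The blocks with $r_k<\rho\sqrt n$ contribute $n^{5/4}O_P(\rho^c+\rho_*^c)$ to $\Psi$ and to $\Psi'$.

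\subsection{The two martingales}
The martingales $N$ and $M$ are adapted to different filtrations. We show that they are nevertheless asymptotically independent.

\begin{lem}\label{lem:clt}
Fix $\eta$ satisfying \eqref{eq:A}, and suppose that $\Theta(x_J)\le Cn^{3/2}$. Let $\alpha_k,\alpha_k'$ be deterministic and bounded, with $\alpha_k=0$ unless $r_k\ge\sqrt n/C$. Put
\[
\mathfrak N=n^{-1/4}\sum\alpha_k\Delta_kN,\qquad\mathfrak M=n^{-5/4}\sum\alpha'_k\Delta_kM,
\]
and $\Sigma=n^{-1/2}\sum\alpha_k^2m/r_k$, $\Sigma'=n^{-5/2}\sum\alpha_k'^2mt_k$. Then $\EE e^{\mathrm i(\mathfrak N+\mathfrak M)}=e^{-(\Sigma+\Sigma')/2}+o(1)$.
\end{lem}

\begin{proof}
For $z_i$ in block $k$, the particle is absorbed within $\Op(n^{3/4})$ of $z_i$. So $\tau_i-t_k\prec n^{11/8}$ by \eqref{eq:first}. Replacing $\xi_i(\tau_i)$ by $\xi_i(t_k)$ thus changes $\mathfrak M$ by a martingale of size $\Op(n^{-1/16})$. After truncation, we may assume that $\mathfrak M=\sum\mu_i$, where $\mu_i$ is a function of $\xi_i$ and $|\mu_i|\le n^{-2/5}$. Each block starts with $(1+o(1))m$ particles, so Lindeberg's theorem gives $\EE e^{\mathrm i\mathfrak M}=e^{-\Sigma'/2}+o(1)$.

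On a good block, $\sum\ell_y=(1+o(1))m/r_k$ w.o.p., by \eqref{eq:crudeblock}. The sum $\sum\ell_y(\ell_y-1)$ has compensator at most $4\int S^3\prec m/r_k^2$. Hence w.o.p.
\begin{equation}\label{eq:qv}
\sum_{x_k<y\le x_{k+1}}\ell_y^2=(1+o(1))m/r_k .
\end{equation}
View $\mathfrak N$ as the final value of a martingale $\mathfrak N_t$ in the filtration $\cG_t$. Its jumps are $\prec n^{-1/4}$, and its quadratic variation is $\Sigma+o(1)$. Following McLeish \cite{McL}, consider the martingale
\[
G_t=e^{\mathrm i\mathfrak N_t}\prod_{s\le t}(1+\mathrm i\Delta\mathfrak N_s)e^{-\mathrm i\Delta\mathfrak N_s},
\]
where $\Delta$ now denotes a jump. Stop it at time $n^2$, or when the quadratic variation exceeds $\Sigma+1$. It then has bounded moments, and $G_\infty=e^{\mathrm i\mathfrak N+\Sigma/2}+o(1)$ w.o.p.

By conditional independence,
\[
P_t:=\EE[e^{\mathrm i\mathfrak M}\mid\cG_t]=\prod_i\EE[e^{\mathrm i\mu_i}\mid\cG_t].
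\]
At time $T_y$, the factors of the $\Op(1)$ absorbed particles change by $O(n^{-2/5})$ each. The conditional law of a surviving particle changes by $h_i(T_y-)$ in total variation, so its factor changes by $O(n^{-2/5}h_i(T_y-))$. The factors of older ghosts do not change. As $\sum h_i\prec1$, we get $\Delta P\prec n^{-2/5}$. Since $\sum|\Delta\mathfrak N|\prec n^{1/4}$,
\[
\EE[e^{\mathrm i\mathfrak M}G_\infty]-P_0=\EE\sum\Delta P\,\Delta G=o(1).
\]
This proves the lemma.
\end{proof}

\subsection{Proofs of the main results}
We first note that $\cR(\cX_s)>0$ almost surely for each $s>0$. Indeed, the exceptional times $s$ form a null set, because $ds=2\cR\,dx$, and the probability does not depend on $s$ by scaling.

Let $n=\lceil t^{2/3}\rceil$, and let $y=\lceil\Xi_{st}+a\rceil$ with $a=o(n)$ and $|a|\to\infty$. Then
\begin{equation}\label{eq:inv}
X_{st}\ge y\iff V_y\le st-\Theta(y),\qquad st-\Theta(y)=-2aR(\Xi_{st})(1+o_P(1)).
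\end{equation}
The site $y$ depends only on $\eta$, and $y/n$ is tight. Take $J=\lfloor y/m\rfloor$. By Lemma~\ref{lem:odometer}, $V_y-V_{x_J}=o(n^{5/4})$ w.o.p.

\begin{proof}[Proof of Theorem~\ref{thm:as}(3)]
We have $\rho_*\ge n^{-1/8}$, and $\gamma$ is arbitrary. So Proposition~\ref{prop:rep} and \eqref{eq:Psi} give
\[
|V_y|\le n^{\frac54+\frac{\sigma^2-3}{8(\sigma^2-1)}+\eps}
\]
with probability tending to one. Now apply \eqref{eq:inv}. The versions of parts (1) and (3) with $\vartheta,\cX$ follow from \eqref{eq:kmt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
We first check that \eqref{eq:hyp} holds with probability tending to one, and that $V_{x_{j_0}}=o(n^{5/4})$.

If $2\le\sigma^2<3$, take $j_0=0$ and $\gamma$ small depending on $\sigma$. The bounds follow from \eqref{eq:Psi} and the remark after it. Lemma~\ref{lem:bessel} also shows that the integrals in \eqref{eq:V} converge.

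If $\sigma^2<2$, take $j_0=\lceil n^{1-\gamma/2}/m\rceil$. The bounds on $u_{j_0}$ and $V_{x_{j_0}}$ follow from the proof of Theorem~\ref{thm:as}(2). All blocks with $k\ge j_0$ are high, and $\phi_k=O(n)$ gives $\Psi\prec n^{5/4+\gamma/4}$. The integrands of the mean and variance of \eqref{eq:V} are $O(y^{-3/4-\eps})$ near zero, so they are integrable.

Thus \eqref{eq:rep} holds. Fix $\rho>0$, and replace $\phi_k$ in \eqref{eq:rep} by zero when $r_k<\rho\sqrt n$. We bound the discarded martingales in $L^2$, conditionally on $\eta$, after stopping at time $n^2$. By \eqref{eq:qv} and $\tau_i-t_k\prec n^{11/8}$, their variances are at most a constant times the sums, over the discarded good blocks, of
\[
\phi_k^2\,m/r_k\qquad\text{and}\qquad\phi_k^2\,r_k^{-4}\,m\,(t_k+n^{1.4}).
\]
Divide these sums by $n^{5/2}$, and the discarded drift by $n^{5/4}$. All three tend to zero in probability as $n\to\infty$ and then $\rho\to0$. For $\sigma^2\ge2$ this follows from the remark after \eqref{eq:Psi}. For $\sigma^2<2$ it follows from the integrable bound above, since there $t_k\ge n^{1.4}$.

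Lemma~\ref{lem:clt} applies to the remaining martingales, with $\alpha_k=\phi_k/n$ and $\alpha_k'=1-\phi_k/r_k^2$. To identify the limit, use \eqref{eq:prod}. On the retained blocks, $\phi_k/n$ is within $o(1)$ of the function $\Phi_{y/n}$ of the rescaled Bessel process, with its outer integral cut off when that process reaches a level of order $\rho_*$. The integrand of $\Phi$ vanishes after the first zero, so the cutoff has no effect as $\rho_*\to0$. By dominated convergence, the Riemann sums for the drift and for $\Sigma,\Sigma'$ converge to the corresponding integrals over $\{\cR\ge\rho\}$, except that the summand $1$ in $\alpha_k'$ is kept everywhere.

Let $\rho\to0$. Given $\eta$, the law of $V_y/(2n^{5/4})$ approaches in probability the conditional law of $\mathcal V(y/n)$, computed from $n^{-1/2}\cR(n\,\cdot)$. The representation \eqref{eq:rep} is linear in the weights, so the same holds jointly for finitely many sites.

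The conditional mean and covariance of $\mathcal V$ are continuous in the endpoints, and the conditional variance is positive. The theorem now follows from \eqref{eq:inv}, with $a$ a multiple of $\sqrt t$, because $n^{5/4}/n^{1/2}\sim\sqrt t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) Here $\cR(y)=\sqrt{2y}$, $\vartheta(y)=\frac{4\sqrt2}3y^{3/2}$ and $\Phi_x(y)=2\sqrt y(\sqrt x-\sqrt y)$. So $\Xi_t=(9t^2/32)^{1/3}$. The two stochastic integrals in \eqref{eq:V} have variances $\frac{2\sqrt2}{15}x^{5/2}$ and $\frac{16\sqrt2}{45}x^{5/2}$. The drift is $\frac8{15}\sqrt{x\vartheta(x)/(2\pi)}$. Divide by $-\sqrt{2x}$ and set $\vartheta(x)=1$.

(2) By Theorem~\ref{thm:as}(1), $T_x=2I_x+O(x^{1.4})$. Here $I_x=\int_0^x|\mathbf B|$, and $\mathbf B$ is a three-dimensional Brownian motion. Strassen's functional law gives
\[
\limsup_{x\to\infty}\frac{I_x}{x^{3/2}\sqrt{2\log\log x}}=\sup\Big\{\int_0^1|f|:f(0)=0,\ \int_0^1|f'|^2\le1\Big\}=\frac1{\sqrt3}.
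\]

The lowest eigenvalue of $-\frac12\Delta+|z|$ on $\mathbb R^3$ is $\mu=2^{-1/3}|a_1|$. By the Feynman--Kac formula and scaling, $-\log\EE e^{-sI_1}\sim\mu s^{2/3}$ as $s\to\infty$. De Bruijn's Tauberian theorem \cite[Theorem 4.12.9]{BGT} turns this into
\[
-\log\PP(I_1\le\delta)\sim\frac{4\mu^3}{27\delta^2}=\frac{2|a_1|^3}{27\delta^2}\qquad(\delta\to0).
\]
It follows that
\[
\liminf_{x\to\infty}\ x^{-3/2}\sqrt{\log\log x}\;I_x=(2|a_1|^3/27)^{1/2}.
\]
For the lower bound, apply the Borel--Cantelli lemma along a geometric sequence. For the upper bound, apply it to the independent increments of $\mathbf B$ between the times $k^k$. The earlier part of the path is negligible by the usual law of the iterated logarithm. Inverting the two limits gives the claim.
\end{proof}

\end{document}
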